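\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\mH}{\mathcal H}
\newcommand{\mI}{\mathcal I}
\newcommand{\mE}{\mathcal E}
\newcommand{\mG}{\mathcal G}
\newcommand{\mS}{\mathcal S}
\newcommand{\mB}{\mathcal B}
\newcommand{\mW}{\mathcal W}
\newcommand{\mN}{\mathcal N}
\newcommand{\dd}{\mathrm d}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\title{Convergence rates for a kinetic Adaptive Biasing Potential scheme, uniformly in the regularization}
\author{Claude}
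\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Adaptive Biasing Potential scheme of Leli\`evre, Lin and Monmarch\'e adds to a Langevin diffusion a mean-field bias of strength $\alpha$, computed with a Gaussian kernel of variance $\epsilon$. For the kinetic process, the known convergence rate vanishes exponentially fast as $\epsilon\to0$ or $\alpha\to\infty$. We prove that, for each $\alpha$ and every initial condition with finite entropy, the free energy decays exponentially with a rate and a prefactor which are both independent of $\epsilon\in(0,1]$. For a good collective variable, this gives a relaxation time polynomial in the inverse temperature. If the prefactor is allowed to depend on the parameters, we obtain a rate independent of both $\alpha$ and $\epsilon$. The proof writes the biasing force as the divergence of a non-negative pressure tensor, and uses two Moreau--Yosida envelopes in the Wasserstein space as hypocoercive correctors.
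\end{abstract}

\section{Introduction}

\subsection{Sampling with an adaptive bias}

Let $U\in C^\infty(\T^d)$, where $\T=\R/\Z$. When the Gibbs measure $\rho^*\propto e^{-U}$ is multimodal, Langevin diffusions sample it slowly. Suppose that the slow transitions are described by the first component of $x=(x_1,x_2)\in\T^m\times\T^{d-m}$, called the collective variable. Under $\rho^*$ this component has a density $e^{-A}$, where $A$ is the potential of mean force (PMF). Replacing $U$ by $U-A$ would remove the barriers along $x_1$. Since $A$ is not available, adaptive methods such as metadynamics~\cite{welltempered} or the Adaptive Biasing Force method~\cite{LRS} build the bias from the simulation itself.

We study the scheme introduced by Leli\`evre, Lin and Monmarch\'e in~\cite{LLM}. Let $\alpha>0$, $\epsilon\in(0,1]$, and let $K$ be the convolution on $\T^m$ with the Gaussian kernel of covariance $\epsilon I$. To a probability measure $\rho$ on $\T^d$, with $x_1$-marginal $\rho^1$, one associates the bias
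\[
W_\rho=\alpha\,K\ln (K\rho^1).
\]
Given a friction $\gamma>0$, the kinetic process is
\begin{equation}\label{eq:kin}
\left\{\begin{aligned}
\dd X_t&=V_t\,\dd t,\\
\dd V_t&=-\na(U+W_{\rho_t})(X_t)\,\dd t-\gamma V_t\,\dd t+\sqrt{2\gamma}\,\dd B_t,
\end{aligned}\right.
\qquad \rho_t=\mathrm{Law}(X_t),
\end{equation}
and the overdamped one is
\begin{equation}\label{eq:over}
\dd X_t=-\na(U+W_{\rho_t})(X_t)\,\dd t+\sqrt2\,\dd B_t,\qquad \rho_t=\mathrm{Law}(X_t).
\end{equation}
The inverse temperature $\beta$ has been set to $1$. The general kinetic case is recovered by replacing $(U,\gamma,t,v)$ with $(\beta U,\sqrt\beta\gamma,t/\sqrt\beta,\sqrt\beta v)$.

\subsection{Convergence rates for the biased dynamics}

Exponential convergence is proven in~\cite[Theorems 3 and 4]{LLM} for both processes, with rates which are exponentially small as $\epsilon\to0$ or $\alpha\to\infty$. Such bounds cannot show that the bias is useful. For~\eqref{eq:over}, and for $\epsilon\le c/(1+\alpha)$, \cite[Theorem 5]{LLM} replaces the rate by twice the log-Sobolev constant of the equilibrium, with a prefactor depending on $\alpha$, $\epsilon$ and the initial condition. Whether~\eqref{eq:kin} has a rate independent of $\epsilon$ is left open in~\cite[Remark 6]{LLM}. The obstacle is that the modified entropy method~\cite{Villani}, in its non-linear version~\cite{CLRW}, involves the Lipschitz constant of $\rho\mapsto\na W_\rho$, which blows up as $\epsilon\to0$.

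More recently, Blassel, Carillo, Coatantiec, Himbert and Leli\`evre~\cite{BCCHL} obtained explicit rates for smooth solutions of the non-regularized overdamped equation ($\epsilon=0$, $m=1$), without the small coupling condition of~\cite[Appendix C]{LLM}. They do not consider the kinetic process.

A different route to hypocoercivity in entropy was found by Lu~\cite{Lu}, who corrects the entropy with the time derivative of the squared Wasserstein distance between the position marginal and its equilibrium. Li and Lu~\cite{LiLu1,LiLu2} developed this into a second order differential inequality for the distance to an arbitrary fixed measure. They deduce entropy decay for linear dynamics when the Talagrand constant of the target exceeds the defect of convexity of the potential. Monmarch\'e~\cite{M} extended the result of~\cite{Lu} to displacement-convex mean-field energies. These results do not cover~\eqref{eq:kin}, because the Hessian of $W_\rho$ can be as negative as $-\alpha/\epsilon$.

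\subsection{Contributions of this work}

We answer the question of~\cite[Remark 6]{LLM} in two stronger forms. Theorem~\ref{thm:uniform} gives, for each $\alpha$, an estimate in which neither the rate nor the prefactor depends on $\epsilon$ or on the initial condition. Theorem~\ref{thm:rate} gives an explicit rate which is bounded below over all $\alpha>0$ and $\epsilon\in(0,1]$. As a consequence of the first result, for a good collective variable the kinetic scheme relaxes in a time polynomial in $\beta$. The same tools give an estimate for~\eqref{eq:over} with prefactor $1$ and a rate independent of $\alpha$ and of small $\epsilon$.

Our starting point is the differential inequality of~\cite{Lu,LiLu2}, to which we add three ingredients. First, the fixed comparison measure is replaced by one step of the minimizing movement scheme~\cite{AGS} started from the current law. This removes the compatibility condition between convexity and functional inequalities. Second, we show that the mollified entropy behaves like a displacement semiconvex functional, uniformly in $\epsilon$, up to an error proportional to the entropy destroyed by $K$. Third, this error is controlled by another corrector, which acts at the scale of the kernel. The variable $x_2$ is treated separately, with a partial Fisher information whose evolution does not involve the derivatives of the bias.

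\subsection{Outline}

Section~\ref{sec:results} contains the statements and a discussion of what remains open. Section~\ref{sec:static} proves the bounds on the equilibrium and the functional inequalities. Section~\ref{sec:dynamic} applies them to the dynamics. Appendix~\ref{sec:app} reduces the proofs to the case of smooth solutions.

\subsection{Notations}

Measures are identified with their densities, and functions on a torus with periodic functions. We split $v=(v_1,v_2)$ like $x$, and $\mN$ is the standard Gaussian law on $\R^d$. For matrices, $P:G=\tr(P^\top G)$ and $|P|^2=P:P$, whereas $\|\na^2f\|_\infty$ is the supremum of the operator norm. We write $\osc f=\sup f-\inf f$, and $\mW_p$ for the Wasserstein distances. \emph{The letter $C$ stands for a constant which depends only on $m$} and may change from line to line.

Let $\mH(p|q)=\int p\ln(p/q)$ and $\mI(p|q)=\int p|\na\ln(p/q)|^2$. We say that $q$ satisfies LSI$(D)$ if $\mH(\cdot|q)\le\mI(\cdot|q)/(2D)$. We use the following classical facts, see~\cite{BGL}. If $-\na^2\ln q\ge DI$ on $\R^n$, then $q$ satisfies LSI$(D)$ (Bakry--\'Emery). If $q$ satisfies LSI$(D)$, then $\tilde q\propto e^{-f}q$ satisfies LSI$(De^{-\osc f})$ (Holley--Stroock). The inequality LSI$(D)$ implies the Poincar\'e inequality with constant $D$, as well as
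\begin{equation}\label{eq:T1}
\Big|\int f\,(p-q)\Big|^2\le\frac2D\|\na f\|_\infty^2\,\mH(p|q).
\end{equation}
Finally, $\int(\sqrt p-\sqrt q)^2\le\min(2,\mH(p|q))$ and $\mH(Kp|Kq)\le\mH(p|q)$.

\section{Mathematical framework and results}\label{sec:results}

\subsection{Regularized free energy and its minimizer}

By~\cite[Propositions 6 and 8]{LLM}, the free energy
\[
\mathcal F(\rho)=\int_{\T^d}U\rho+\int_{\T^d}\rho\ln\rho+\alpha\int_{\T^m}K\rho^1\ln K\rho^1
\]
has a unique minimizer $\rho_\infty$, which is also the only fixed point of the map $\Gamma(\rho)\propto e^{-U-W_\rho}$. In particular $\rho_\infty$ is smooth and positive, and its conditional laws given $x_1$ are those of $\rho^*$. Set $\mu=\rho_\infty^1$ and $\nu_\infty=\rho_\infty\otimes\mN$. These measures depend on $\alpha$ and $\epsilon$. The fixed point equation gives
\[
\mG(\rho):=\mathcal F(\rho)-\mathcal F(\rho_\infty)=\mH(\rho|\rho_\infty)+\alpha\mH(K\rho^1|K\mu).
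\]
For a probability measure $\nu$ on $\T^d\times\R^d$ with position marginal $\rho$, the excess kinetic free energy is
\begin{equation}\label{eq:E}
\mE(\nu)=\mH(\nu|\nu_\infty)+\alpha\mH(K\rho^1|K\mu)=\mH(\nu|\rho\otimes\mN)+\mG(\rho).
\end{equation}
This is the quantity estimated in~\cite[Theorem 4]{LLM}.

Two of our constants depend only on $U$. The first is $L=\|\na^2U\|_\infty$. The second is a number $\delta>0$ such that all the conditional laws $\rho^*(\cdot|x_1)$ satisfy LSI$(\delta)$, with $\delta=\infty$ if $m=d$. It exists by the Holley--Stroock criterion, and it measures the quality of the collective variable, as in~\cite{LRS}. The other constants describe the equilibrium. We set
\[
\ell=\max\big(\|\na\ln\mu\|_\infty,\|\na^2\ln\mu\|_\infty\big),
\]
we let $D$ be the optimal log-Sobolev constant of $\rho_\infty$ and $D_1$ the smaller of those of $\mu$ and $K\mu$, and we let $R\ge0$ be the least number such that $-\na^2\ln\rho_\infty\ge-RI$. Some of our estimates are stated under the condition
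\begin{equation}\label{eq:S}
\epsilon(1+\alpha\epsilon)\,\ell^2\le\frac14 .
\end{equation}
In terms of the Fourier coefficients of the PMF, let
\[
|A|_s=\sum_{k\ne0}(1+2\pi|k|)^s|\hat A_k|,\qquad
N_{\alpha,\epsilon}=\sum_{k\neq0}\frac{(1+2\pi|k|)^2\,|\hat A_k|}{(1+\alpha e^{-4\pi^2\epsilon|k|^2})^{1/2}}.
\]

\begin{prop}\label{prop:eq}
\begin{enumerate}
\item If $\alpha\ge1$ and $N_{\alpha,\epsilon}\le1/10$, then $\ell\le3N_{\alpha,\epsilon}$.
\item The quantities $\ell$, $R$, $1/D$, $1/D_1$ and $1/\inf\mu$ are bounded uniformly over $\alpha>0$ and $\epsilon\in(0,1]$.
\item For each $\theta>0$ there is $c_\theta>0$, depending only on $U$ and $\theta$, such that~\eqref{eq:S} holds whenever $\epsilon\le c_\theta(1+\alpha)^{-\theta}$.
\end{enumerate}
\end{prop}

The proof is in Section~\ref{sec:eq}. A uniform lower bound on $D$ was known for $\epsilon\le c/(1+\alpha)$, see~\cite[Theorem 2]{LLM}.

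\subsection{Long time convergence}

From now on, $\nu_t$ is the law of the solution $(X_t,V_t)$ of~\eqref{eq:kin}. Our main result is the following.

\begin{theorem}\label{thm:uniform}
For every $\alpha>0$ there is $T_\alpha<\infty$, depending only on $U$, $\gamma$ and $\alpha$, such that for all $\epsilon\in(0,1]$ and all $\nu_0$ with $\mE(\nu_0)<\infty$,
\begin{equation}\label{eq:main}
\forall t\ge0,\qquad \mH(\nu_t|\nu_\infty)\le\mE(\nu_t)\le e^{1-t/T_\alpha}\,\mE(\nu_0).
\end{equation}
Moreover, under~\eqref{eq:S}, this estimate holds with $T_\alpha$ replaced by
\begin{equation}\label{eq:T}
T=\frac C\gamma\Big(1+\frac{1+\ell}{D_1}\Big)\big(\ell+\ln(2+\alpha)\big)\Big((1+\alpha)^2+(1+\alpha\epsilon)\,\Xi\Big),
\end{equation}
where $\Xi=(\gamma^2+L)\big(1+\delta^{-1}+L^2\delta^{-2}\big)$ and $C$ depends only on $m$.
\end{theorem}

When the bias is strong enough, the constants attached to the equilibrium disappear.

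\begin{cor}\label{cor:poly}
If $\alpha\ge1+1100|A|_2^2$ and $\epsilon\le(\alpha+20|A|_4)^{-1}$, then~\eqref{eq:main} holds with $T_\alpha$ replaced by $C\gamma^{-1}(\alpha^2+\Xi)\ln(2+\alpha)$.
\end{cor}

Both statements are proven in Section~\ref{sec:uniform}. To interpret the corollary, take $U=\beta U_0$ and $\gamma=\sqrt\beta\gamma_0$ with $\beta\ge1$. Assume that the collective variable is good, in the sense that $1/\delta$ grows at most polynomially in $\beta$. Differentiating under the integral sign in the definition of $A$ shows that its derivatives of order $j\ge1$ are $O(\beta^j)$. Hence $|A|_s=O(\beta^{s+m})$ for $s\in\{2,4\}$. With $\alpha$ polynomially large and any $\epsilon$ below a polynomially small threshold, the relaxation time is therefore polynomial in $\beta$, whatever the barriers along $x_1$. Without the bias, such barriers make it exponentially large.

The next theorem is the kinetic counterpart of~\cite[Theorem 5]{LLM}. It has no restriction on the parameters, and its prefactor does not depend on the initial condition.

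\begin{theorem}\label{thm:rate}
The number
\[
\kappa=\frac{\gamma D}{20\,(\gamma^2+D+R)}
\]
is bounded below by a positive constant over $\alpha>0$ and $\epsilon\in(0,1]$. For each such $\alpha,\epsilon$ there is $M<\infty$ such that, for all $\nu_0$ with $\mE(\nu_0)<\infty$,
\[
\forall t\ge0,\qquad \mE(\nu_t)\le Me^{-\kappa t}\,\mE(\nu_0).
\]
There is $c_0>0$, depending only on $U$, such that $M$ can be replaced by $e$ whenever $\mE(\nu_0)<e_0:=c_0\,\epsilon^{m+2}(1+\alpha)^{-2}$.
\end{theorem}

The proof is in Section~\ref{sec:rate}. Up to a numerical factor, $\kappa$ has the form of the $L^2$ rate of~\cite{CLW} for the linear Langevin process with target $\rho_\infty$, with the log-Sobolev constant in place of the Poincar\'e constant.

Finally, in Section~\ref{sec:over} we prove a regularized counterpart of~\cite[Theorem 2.5]{BCCHL}.

\begin{theorem}\label{thm:over}
Under~\eqref{eq:S}, every solution of~\eqref{eq:over} with $\mG(\rho_0)<\infty$ satisfies
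\[
\forall t\ge0,\qquad\mG(\rho_t)\le e^{-t/T'}\mG(\rho_0),\qquad T'=\frac1{2\delta}+\frac3{2D_1}\Big(1+\frac{L^2}{\delta^2}\Big).
\]
\end{theorem}

\subsection{Discussion about the dependence on $\alpha$}

One would like~\eqref{eq:main} to hold with a time independent of $\alpha$, as in Theorem~\ref{thm:over}. We neither prove nor disprove this. For fixed $U$, $\gamma$ and $\theta$, our bound is of order $(1+\alpha)^2\ln(2+\alpha)$ in the range $\epsilon\le c_\theta(1+\alpha)^{-\theta}$. One power of $\alpha$ is lost in Proposition~\ref{prop:small} and the other in Proposition~\ref{prop:large}, and we do not claim that this is optimal. When~\eqref{eq:S} fails, the bound given by our proof is not polynomial in $\alpha$.

These losses only concern an initial layer. Under~\eqref{eq:S}, the free energy falls below $e_0$ after a time $T(2+\ln_+(\mE(\nu_0)/e_0))$, which is logarithmic in $1/\epsilon$. From then on it decays at rate $\kappa$ with prefactor $e$. We do not address the well-posedness of the kinetic equation with $\epsilon=0$.

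\section{Proofs of the results on the free energy}\label{sec:static}

\subsection{Bounds on the minimizer}\label{sec:eq}

Separating the frequencies according to whether $4\pi^2\epsilon|k|^2\le1$ or not gives, for every integer $j\ge0$,
\begin{equation}\label{eq:N}
N_{\alpha,\epsilon}\le\sqrt{e/\alpha}\,|A|_2+\epsilon^j|A|_{2j+2}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:eq}]
\textbf{Step 1: Large $\alpha$.} The real functions on $\T^m$ with finite norm $\|f\|=\sum_k(1+2\pi|k|)^2|\hat f_k|$ form a Banach algebra. On its ball of radius $1/5$, the map $n(f)=\ln(1+f)-f$ is Lipschitz with constant $\sum_{j\ge1}5^{-j}=1/4$. The Fourier multipliers $Q_0=(1+\alpha K^2)^{-1/2}$ and $Q_1=\sqrt\alpha KQ_0$ have norm at most $1$. Let $A_0=A-\int A$. Since $\alpha\ge1$, the map
\[
\zeta\mapsto-Q_0A_0-Q_0\,n(Q_0\zeta)-\sqrt\alpha\,Q_1\,n(Q_1\zeta/\sqrt\alpha)
\]
is $\frac12$-Lipschitz on that ball. Its value at $0$ has norm $N_{\alpha,\epsilon}\le1/10$, so it has a fixed point with $\|\zeta\|\le2N_{\alpha,\epsilon}$. For $\omega=Q_0\zeta$, the fixed point equation reads
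\[
\ln(1+\omega)+A_0+\alpha K\ln K(1+\omega)=0.
\]
Thus the density proportional to $e^{-U+A}(1+\omega)$ is a fixed point of $\Gamma$, and $\mu\propto1+\omega$. The first claim follows from $\ell\le\|\ln(1+\omega)\|\le\frac54\|\omega\|$.

\medskip\noindent\textbf{Step 2: Uniform bounds.} We have $N_{\alpha,\epsilon}\le N_{\alpha,1}$, which tends to $0$ as $\alpha\to\infty$ by dominated convergence. So there is $\alpha_0\ge1$ such that Step 1 applies to all $\alpha\ge\alpha_0$ and $\epsilon\in(0,1]$.

For $\alpha\le\alpha_0$ we use~\cite[Theorem 13 and proof of Theorem 2]{LLM}. Given an integer $k>m/2$, it provides $c_1,c_2>0$ independent of $\alpha,\epsilon$ such that, for $\epsilon\le c_1/(1+\alpha)$, the density $\mu$ is proportional to a function $f$ with $\|f-e^{-A/(1+\alpha)}\|_{H^k}\le c_2\epsilon$. Taking $k>2+m/2$, we find $\epsilon_0>0$ such that $\ell$ is bounded for $\alpha\le\alpha_0$ and $\epsilon\le\epsilon_0$. For $\alpha\le\alpha_0$ and $\epsilon\ge\epsilon_0$, the periodic Gaussian kernel is bounded below and bounded in $C^2$, so $W_{\rho_\infty}$ is bounded in $C^2$. As $\mu\propto e^{-A-W_{\rho_\infty}}$, $\ell$ is bounded in this range too.

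Now $\osc\ln K\mu\le\osc\ln\mu\le\sqrt m\,\ell$ and $\rho_\infty\propto\mu\, e^{-U+A}$. This bounds $R$ and $1/\inf\mu$, and also $1/D$ and $1/D_1$ by the Holley--Stroock criterion.

\medskip\noindent\textbf{Step 3: Condition~\eqref{eq:S}.} By Step 2, only the term $\alpha\epsilon^2\ell^2$ with $\alpha\ge\alpha_0$ needs an argument. By Step 1 and~\eqref{eq:N}, it is at most $18\big(e\,\epsilon^2|A|_2^2+\alpha\epsilon^{2j+2}|A|_{2j+2}^2\big)$. Choose $j$ with $(2j+2)\theta\ge1$, and then $c_\theta$ small.
\end{proof}

\subsection{Transport maps and Moreau--Yosida envelopes}\label{sec:transport}

In this subsection $n\in\{m,d\}$, and $\varrho_\infty$ denotes $\mu$ if $n=m$ and $\rho_\infty$ if $n=d$. For a probability density $\rho$ on $\T^n$ (with $\rho^1=\rho$ if $n=m$), set
\[
\mG(\rho)=\mH(\rho|\varrho_\infty)+\alpha\mH(K\rho^1|K\mu),\qquad
\phi_\rho=K\ln\frac{K\rho^1}{K\mu},\qquad U_\rho=-\ln\varrho_\infty+\alpha\phi_\rho .
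\]
Up to an additive constant, $U_\rho$ equals $U+W_\rho$ if $n=d$, and $A+W_\rho$ if $n=m$.

Let $\rho$ be smooth and positive, and let $\eta$ be a density with finite entropy. We use the following description of optimal transport on the torus, see~\cite{CE} and~\cite[Theorem 4.2]{CMS}. There is a periodic vector field $\xi$ such that $x\mapsto x-\xi(x)$ is the gradient of a convex function on $\R^n$ and pushes $\rho$ forward to $\eta$, with $|\xi|\le\sqrt n/2$ and $\int|\xi|^2\rho=\mW_2^2(\rho,\eta)$. The distributional derivative of this map is a measure with values in the non-negative symmetric matrices. The density $G$ of its absolutely continuous part satisfies $\rho(x)=\eta(x-\xi(x))\det G(x)$ almost everywhere.

Integrating by parts and dropping the singular part, we get, for every smooth periodic field $P$ of non-negative symmetric matrices,
\begin{equation}\label{eq:ibp}
\int\xi\cdot\dv P\ge\int P:(G-I).
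\end{equation}
Next, let $q\propto e^{-f}$ with $\na^2f\ge-\lambda I$. The Jacobian equation gives $\int\rho\ln\det G=\int\rho\ln\rho-\int\eta\ln\eta$, and Taylor's formula gives $\xi\cdot\na f\ge f-f(\cdot-\xi)-\lambda|\xi|^2/2$. Hence
\begin{equation}\label{eq:conv}
\int(\ln\det G+\xi\cdot\na f)\,\rho\ge\mH(\rho|q)-\mH(\eta|q)-\frac\lambda2\mW_2^2(\rho,\eta).
\end{equation}

The quantity produced by the kinetic equation will be
\[
\mB(\rho,\eta)=\int\Big(2\tr(G^{1/2}-I)+\xi\cdot\na U_\rho\Big)\rho .
\]

\begin{lem}\label{lem:semi}
If $\na^2U_\rho\ge-\lambda I$, then $\mB(\rho,\eta)\ge\mG(\rho)-\mG(\eta)-\frac\lambda2\mW_2^2(\rho,\eta)$.
\end{lem}

\begin{proof}
Use $2(\sqrt g-1)\ge\ln g$, then~\eqref{eq:conv} with $f=U_\rho$, and finally
\[
\int(\rho-\eta)\phi_\rho=\mH(K\rho^1|K\mu)-\mH(K\eta^1|K\mu)+\mH(K\eta^1|K\rho^1).\qedhere
\]
\end{proof}

For $\Phi=\mG$ or $\Phi=\mH(\cdot|\varrho_\infty)$, and $\tau>0$, the Moreau--Yosida envelope of $\Phi$ is
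\begin{equation}\label{eq:MY}
\Phi_\tau(\rho)=\min_\eta\Big\{\Phi(\eta)+\frac1{2\tau}\mW_2^2(\rho,\eta)\Big\}\in[0,\Phi(\rho)].
\end{equation}
Minimizers exist by compactness and lower semicontinuity, and they have finite entropy. Recall that $\mW_2^2(\rho_0,\rho_\tau)\le\tau\int_0^\tau\int|w_s|^2\rho_s\,\dd s$ when $\partial_s\rho_s+\dv(\rho_sw_s)=0$. Along the gradient flow of $\Phi$ started from $\rho$, which is smooth and positive, the right-hand side equals $\tau(\Phi(\rho)-\Phi(\rho_\tau))$. The choice $\eta=\rho_\tau$ thus gives $\Phi(\rho)-\Phi_\tau(\rho)\ge\frac12(\Phi(\rho)-\Phi(\rho_\tau))$. Since $1-e^{-x}\ge x/(1+x)$ for $x\ge0$, we obtain, for $c>0$,
\begin{equation}\label{eq:PL}
\Phi(\rho_\tau)\le e^{-c\tau}\Phi(\rho)\quad\Longrightarrow\quad\Phi(\rho)\le\Big(2+\frac2{c\tau}\Big)\big(\Phi(\rho)-\Phi_\tau(\rho)\big).
\end{equation}
For $\Phi=\mH(\cdot|\varrho_\infty)$, the hypothesis holds with $c$ equal to twice the log-Sobolev constant of $\varrho_\infty$.

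\subsection{The entropy below the scale of the kernel}\label{sec:small}

Until the end of Section~\ref{sec:static}, we assume~\eqref{eq:S}, and $\rho$ is a smooth positive density on $\T^m$. Condition~\eqref{eq:S} implies that $\epsilon\ell$, $\sqrt\epsilon\,\ell$ and $\sqrt\alpha\,\epsilon\ell$ are at most $1/2$. Set
\[
h=\frac\rho\mu,\qquad\bar h=\frac{K\rho}{K\mu},\qquad\mS(\rho)=\mH(\rho|\mu)-\mH(K\rho|K\mu).
\]
Let $k_\epsilon$ be the centered Gaussian density on $\R^m$ with covariance $\epsilon I$. For $y\in\R^m$, consider the probability densities on $\R^m$
\[
p_y(x)=\frac{\rho(x)k_\epsilon(x-y)}{K\rho(y)},\qquad q_y(x)=\frac{\mu(x)k_\epsilon(x-y)}{K\mu(y)}.
\]
Since $p_y/q_y=h/\bar h(y)$,
\begin{equation}\label{eq:chain}
\mS(\rho)=\int_{\T^m}\mH(p_y|q_y)\,K\rho(y)\,\dd y.
\end{equation}
Moreover $-\na^2\ln q_y\ge(\epsilon^{-1}-\ell)I\ge I/(2\epsilon)$, so $q_y$ satisfies LSI$(1/(2\epsilon))$.

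\begin{lem}\label{lem:cross}
We have $\mS(\rho)\le\epsilon\,\mI(\rho|\mu)$ and $\na^2U_\rho\ge-2(1+\alpha)\epsilon^{-1}I$. Moreover,
\begin{equation}\label{eq:cross}
\int\rho\,\na\ln h\cdot\na\phi_\rho\ge\mI(K\rho|K\mu)-2\epsilon\ell\sqrt{\mI(\rho|\mu)\,\mI(K\rho|K\mu)}\ge-\epsilon^2\ell^2\,\mI(\rho|\mu).
\end{equation}
\end{lem}

\begin{proof}
The first claim follows from~\eqref{eq:chain} and the log-Sobolev inequality for $q_y$. For the second one,
\begin{equation}\label{eq:hess}
\na^2\ln K\rho(y)=\epsilon^{-2}\Cov(p_y)-\epsilon^{-1}I,
\end{equation}
and similarly for $\mu$. The Poincar\'e inequality gives $\Cov(q_y)\le2\epsilon I$. Thus $\na^2\ln\bar h\ge-2\epsilon^{-1}I$ and $\na^2U_\rho\ge-(\ell+2\alpha/\epsilon)I$.

For the last claim, write $\na\ln\bar h(y)=\int\na\ln h\;p_y+\mathsf d(y)$, where $\mathsf d(y)=\int\na\ln\mu\,(p_y-q_y)$. Then
\[
\int\rho\,\na\ln h\cdot\na\phi_\rho=\int K(\rho\na\ln h)\cdot\na\ln\bar h=\int K\rho\,(\na\ln\bar h-\mathsf d)\cdot\na\ln\bar h .
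\]
By~\eqref{eq:T1} and~\eqref{eq:chain}, $\int K\rho\,|\mathsf d|^2\le4\epsilon\ell^2\mS(\rho)\le4\epsilon^2\ell^2\mI(\rho|\mu)$. The Cauchy--Schwarz inequality concludes.
\end{proof}

\begin{prop}\label{prop:small}
Let $\tau_0=\epsilon/(4(1+\alpha))$. Then $\mS(\rho)\le24(1+\alpha)\big(\mG(\rho)-\mG_{\tau_0}(\rho)\big)$.
\end{prop}

\begin{proof}
Let $\rho_s$ solve the linear equation $\partial_s\rho_s=\dv(\rho_s\na\ln(\rho_s/\mu))$ with $\rho_0=\rho$, and set $J=\int_0^{\tau_0}\mI(\rho_s|\mu)\,\dd s$. By~\eqref{eq:cross},
\[
\frac{\dd}{\dd s}\mH(\rho_s|\mu)=-\mI(\rho_s|\mu),\qquad\frac{\dd}{\dd s}\mH(K\rho_s|K\mu)\le\epsilon^2\ell^2\,\mI(\rho_s|\mu).
\]
Hence $\mG(\rho)-\mG(\rho_{\tau_0})\ge\frac34J$. As $\mW_2^2(\rho,\rho_{\tau_0})\le\tau_0J$, we get $\mG(\rho)-\mG_{\tau_0}(\rho)\ge J/4$.

Now choose $s\in[0,\tau_0]$ with $\mI(\rho_s|\mu)\le J/\tau_0$. The same two relations and Lemma~\ref{lem:cross} give
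\[
\mS(\rho)\le\mS(\rho_s)+\tfrac54J\le\big(\epsilon/\tau_0+\tfrac54\big)J\le6(1+\alpha)J.\qedhere
\]
\end{proof}

The functional $\mS$ also controls the increments of $\sqrt h$ at scale $\sqrt\epsilon$. For $b\in\R^m$, let
\[
\Delta(b)=\big\|\sqrt h(\cdot+\sqrt\epsilon b)-\sqrt h\big\|_{L^2(\mu)},\qquad
\bar\Delta(b)=\big\|\sqrt h(\cdot+\sqrt\epsilon b)-\sqrt{\bar h}\big\|_{L^2(\mu)}.
\]

\begin{lem}\label{lem:shift}
For all $b\in\R^m$, $\Delta(b)+\bar\Delta(b)\le Ce^{|b|}\sqrt{\mS(\rho)}$.
\end{lem}

\begin{proof}
We have $|\ln\mu(y+\sqrt\epsilon a)-\ln\mu(y)|\le|a|/2$, so the translation by $\sqrt\epsilon a$ has norm at most $e^{|a|/4}$ on $L^2(\mu)$. By~\eqref{eq:chain},
\[
\mS(\rho)\ge\int_{\T^m}K\rho(y)\int_{\R^m}(\sqrt{p_y}-\sqrt{q_y})^2\,\dd y\ge\int_{\R^m}e^{-|a|/2}\bar\Delta(a)^2k_1(a)\,\dd a.
\]
In particular $\int_{|a|\le2}\bar\Delta(a)\,\dd a\le C\sqrt{\mS(\rho)}$. For $|b|\le1$, average the inequality $\Delta(b)\le e^{|a|/4}(\bar\Delta(a+b)+\bar\Delta(a))$ over $|a|\le1$ to get $\Delta(b)\le C\sqrt{\mS(\rho)}$. Cutting a general $b$ into $\lceil|b|\rceil$ equal steps gives $\Delta(b)\le C(1+|b|)e^{|b|/4}\sqrt{\mS(\rho)}$. Finally, average $\bar\Delta(b)\le\Delta(b)+\Delta(a)+\bar\Delta(a)$ over $|a|\le1$.
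\end{proof}

\subsection{The biasing force as a pressure}\label{sec:large}

Without regularization, $\rho\na\phi_\rho$ would be equal to $\dv(\rho I)-\rho\na\ln\mu$. The next lemma shows that this structure persists for $\epsilon>0$, with a non-negative pressure tensor and with errors that vanish at equilibrium. The tensor $\Pi_\rho$ in its proof is modelled on the Irving--Kirkwood stress~\cite{IK}.

\begin{lem}\label{lem:pressure}
There is $\vartheta\in[0,C]$, independent of $\rho$, such that
\begin{equation}\label{eq:pressure}
\rho\na\phi_\rho=\dv P-(1+\vartheta)\rho\na\ln\mu+\mathsf e,
\end{equation}
where $P$ is a smooth field of non-negative symmetric matrices and
\[
|P-(1+\vartheta)\rho I|\le\sqrt{\rho\chi}+\chi,\qquad|\mathsf e|\le\ell\,(\sqrt{\rho\chi}+\chi)
\]
for some function $\chi\ge0$ with $\int\chi\le C\mS(\rho)$.
\end{lem}

\begin{proof}
\textbf{Step 1: A stress tensor.} Let $a,b,\theta$ be independent, with $a,b$ standard Gaussian in $\R^m$ and $\theta$ uniform on $[0,1]$. We consider points related by
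\[
x=y+\sqrt\epsilon a,\qquad x'=y+\sqrt\epsilon b,\qquad z=\theta x+(1-\theta)x'.
\]
For fixed $(a,b,\theta)$, integrating a periodic function in $y$ or in $z$ is the same. Viewing $x,x',y$ as functions of $(z,a,b,\theta)$, set
\[
w_\rho=\frac{\rho(x)\rho(x')}{K\rho(y)},\qquad\Pi_\rho(z)=\frac12\E\big[(a-b)\otimes(a-b)\,w_\rho\big].
\]
The field $\Pi_\rho$ is smooth, symmetric and non-negative. We claim that
\begin{equation}\label{eq:stress}
\dv\Pi_\rho=\rho\,\na K\ln K\rho.
\end{equation}
Let $\zeta$ be a smooth periodic vector field. We have $\na\ln K\rho(y)=\epsilon^{-1}\int(x-y)p_y(x)\,\dd x$. Since $k_\epsilon$ is centered, we also have $\int K\rho(y)\int\zeta(x)\cdot(x-y)p_y(x)\,\dd x\,\dd y=0$. Therefore
\begin{align*}
\int K(\rho\zeta)\cdot\na\ln K\rho
&=-\frac1{2\epsilon}\int K\rho(y)\iint(\zeta(x)-\zeta(x'))\cdot(x-x')\,p_y(x)p_y(x')\,\dd x\,\dd x'\,\dd y\\
&=-\int\Pi_\rho:\na\zeta,
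\end{align*}
where the last equality comes from integrating $\na\zeta$ along the segment $[x',x]$. This proves~\eqref{eq:stress}.

\medskip\noindent\textbf{Step 2: The decomposition.} Since $\ln\mu$ is $\ell$-Lipschitz and $\sqrt\epsilon\ell\le1/2$, we have $|\ln(K\mu/\mu)|\le C\sqrt\epsilon\ell$, and then
\begin{equation}\label{eq:wmu}
\big|\ln(w_\mu/\mu(z))\big|\le C\sqrt\epsilon\,\ell\,(1+|a|+|b|).
\end{equation}
As $\frac12\E[(a-b)\otimes(a-b)]=I$, it follows that $|\Pi_\mu-\mu I|\le\vartheta\mu$ with $\vartheta=C\sqrt\epsilon\ell$. The field $\Sigma=(1+\vartheta)\mu I-\Pi_\mu$ thus satisfies $0\le\Sigma\le2\vartheta\mu I$. By~\eqref{eq:stress} for $\mu$ and the bound $|\na\ln K\mu|\le\ell$, it also satisfies $|\dv\Sigma|\le C\ell\mu$. Define
\[
\tilde h=(K\sqrt h)^2,\qquad P=\Pi_\rho+\tilde h\Sigma,\qquad\mathsf e=(h-\tilde h)\dv\Sigma-\Sigma\na\tilde h .
\]
Then $P\ge0$, and~\eqref{eq:pressure} follows from $\rho\na\phi_\rho=\dv\Pi_\rho-h\dv\Pi_\mu$. Moreover,
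\[
P-(1+\vartheta)\rho I=(\Pi_\rho-h\Pi_\mu)+(\tilde h-h)\Sigma .
\]

\medskip\noindent\textbf{Step 3: Pointwise bounds.} Let
\[
\chi_1=\mu\Big(\sqrt{\tilde h}-\sqrt h\Big)^2+\epsilon\mu\Big|\na\sqrt{\tilde h}\Big|^2,\qquad
\chi_2(z)=\E\Big[|a-b|^2\Big(\sqrt{w_\rho}-\sqrt{h(z)w_\mu}\Big)^2\Big].
\]
We use $|s-s'|\le2\sqrt{s'}\,|\sqrt s-\sqrt{s'}|+(\sqrt s-\sqrt{s'})^2$ for $s,s'\ge0$. Together with the Cauchy--Schwarz inequality and $\E[|a-b|^2w_\mu]\le C\mu(z)$, it gives
\[
\mu|\tilde h-h|\le2\sqrt{\rho\chi_1}+\chi_1,\qquad|\Pi_\rho-h\Pi_\mu|\le C\sqrt{\rho\chi_2}+\chi_2 .
\]
Also $|\Sigma\na\tilde h|\le C\ell(\mu\tilde h\chi_1)^{1/2}\le C\ell(\sqrt{\rho\chi_1}+\chi_1)$. The pointwise bounds of the lemma therefore hold with $\chi=C(\chi_1+\chi_2)$.

\medskip\noindent\textbf{Step 4: The integral of $\chi$.} With $Y=\sqrt h(\cdot+\sqrt\epsilon a)-\sqrt h$, we have $K\sqrt h-\sqrt h=\E[Y]$ and $\sqrt\epsilon\na K\sqrt h=\E[aY]$. Lemma~\ref{lem:shift} gives $\int\chi_1\le\E[(1+|a|^2)\Delta(a)^2]\le C\mS(\rho)$.

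Since $w_\rho=w_\mu h(x)h(x')/\bar h(y)$, inserting the term $\sqrt{h(x)w_\mu}$ gives
\begin{equation}\label{eq:split}
\begin{split}
\Big(\sqrt{w_\rho}-\sqrt{h(z)w_\mu}\Big)^2\le{}&2w_\mu\Big(\sqrt{h(x)}-\sqrt{h(z)}\Big)^2\\
&+2\,\frac{\rho(x)}{K\rho(y)}\,\mu(x')\Big(\sqrt{h(x')}-\sqrt{\bar h(y)}\Big)^2 .
\end{split}
\end{equation}
By~\eqref{eq:wmu} and Lemma~\ref{lem:shift}, the contribution of the first term to $\int\chi_2$ is at most
\[
C\,\E\big[e^{C(|a|+|b|)}\Delta((1-\theta)(a-b))^2\big]\le C\mS(\rho).
\]
For the second term of~\eqref{eq:split}, we integrate in $y$ and use $|a-b|^2\le2|a|^2+2|b|^2$. At fixed $y$, the factor $\rho(x)/K\rho(y)$ has mean $1$ and is independent of $b$. The part with $|b|^2$ is thus at most $C\,\E[|b|^2e^{|b|/2}\bar\Delta(b)^2]\le C\mS(\rho)$. The part with $|a|^2$ is four times
\[
\int_{\T^m}K\rho(y)\Big(\int\frac{|x-y|^2}\epsilon p_y(x)\,\dd x\Big)\Big(\int(\sqrt{p_y}-\sqrt{q_y})^2\Big)\dd y .
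\]
By the variational formula for the entropy, the first bracket is at most
\[
4\mH(p_y|q_y)+4\ln\int e^{|x-y|^2/(4\epsilon)}q_y(x)\,\dd x\le4\mH(p_y|q_y)+C.
\]
The second bracket is at most $\min(2,\mH(p_y|q_y))$. Their product is therefore at most $C\mH(p_y|q_y)$, and~\eqref{eq:chain} concludes.
\end{proof}

We deduce a version of Lemma~\ref{lem:semi} in which the defect of convexity no longer involves $1/\epsilon$.

\begin{prop}\label{prop:large}
Let $\alpha'=(1+\vartheta)\alpha$. For every density $\eta$ on $\T^m$ with finite entropy,
\[
\mB(\rho,\eta)\ge(1+\alpha')\Big(\mH(\rho|\mu)-\mH(\eta|\mu)-\frac{3\ell}2\mW_2^2(\rho,\eta)\Big)-C\alpha\big(\ell+\ln(2+\alpha)\big)\mS(\rho).
\]
\end{prop}

\begin{proof}
Let $\Lambda=1+8\ln(2+2\alpha')$ and write $\bar g=\min(g,\Lambda)$. We claim that, for all $g>0$,
\begin{equation}\label{eq:scalar}
2(\sqrt g-1)+\frac{\alpha'}2(\bar g-1+\ln\bar g)\ge(1+\alpha')\ln g.
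\end{equation}
If $g\le\Lambda$ or $\ln g\le(\Lambda-1)/2$, the two terms on the left are at least $\ln g$ and $\alpha'\ln g$ respectively. Otherwise the second term is non-negative and $g^{1/4}\ge2+2\alpha'$, so that $2(\sqrt g-1)=2(g^{1/4}+1)(g^{1/4}-1)\ge(1+\alpha')\ln g$.

Let $\bar G$ be obtained from $G$ by replacing each eigenvalue $g$ with $\bar g$, and let $F=\bar G-I$. Since $P\ge0$ and $G\ge\bar G$, \eqref{eq:ibp} gives $\int\xi\cdot\dv P\ge\int P:F$. By Lemma~\ref{lem:pressure},
\[
\int\rho\,\xi\cdot\na\phi_\rho\ge(1+\vartheta)\int(\tr F-\xi\cdot\na\ln\mu)\rho-\int(|F|+\ell|\xi|)(\sqrt{\rho\chi}+\chi).
\]
As $|F|\le\sqrt m\Lambda$ and $|\xi|\le\sqrt m/2$, Young's inequality bounds the last integral by
\[
\frac1{4\Lambda}\int|F|^2\rho+\ell\,\mW_2^2(\rho,\eta)+C(\Lambda+\ell)\mS(\rho).
\]
For $0<g\le\Lambda$ we have $g-1-\ln g\ge(g-1)^2/(2\Lambda)$. Hence $\tr F-|F|^2/(4\Lambda)\ge\frac12(\tr F+\ln\det\bar G)$. Inserting these bounds in the definition of $\mB$, and applying~\eqref{eq:scalar} to the eigenvalues of $G$, we get
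\[
\mB(\rho,\eta)\ge(1+\alpha')\int(\ln\det G-\xi\cdot\na\ln\mu)\rho-\alpha\ell\,\mW_2^2(\rho,\eta)-C\alpha(\Lambda+\ell)\mS(\rho).
\]
It remains to use~\eqref{eq:conv} with $q=\mu$ and $\lambda=\ell$, and the bound $\Lambda\le C\ln(2+\alpha)$.
\end{proof}

\section{Proofs of the long time convergence results}\label{sec:dynamic}

By Appendix~\ref{sec:app}, it suffices to prove the kinetic results for \emph{regular} solutions. For these, the function
\[
f_t=\ln\nu_t+U+W_{\rho_t}+|v|^2/2
\]
is bounded together with all its derivatives in $(x,v)$, locally uniformly in time. This justifies the computations below. Let $\mI_v(t)=\int|\na_vf_t|^2\nu_t$. Since $f_t$ is the first variation of $\mE$ up to a constant, $\frac{\dd}{\dd t}\mE(\nu_t)=-\gamma\mI_v(t)$. With the Gaussian log-Sobolev inequality, this gives
\begin{equation}\label{eq:diss}
2\int_0^\infty\mH(\nu_t|\rho_t\otimes\mN)\,\dd t\le\int_0^\infty\mI_v(t)\,\dd t\le\frac1\gamma\mE(\nu_0).
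\end{equation}
We will bound the time integrals of the other parts of $\mE$, and conclude with the following classical lemma, see~\cite[Theorem 8.1]{Komornik}.

\begin{lem}\label{lem:int}
Let $E:[0,\infty)\to[0,\infty)$ be non-increasing, with $\int_t^\infty E\le TE(t)$ for all $t\ge0$. Then $E(t)\le e^{1-t/T}E(0)$.
\end{lem}

\begin{proof}
The function $y(t)=\int_t^\infty E$ satisfies $y'\le-y/T$ almost everywhere. For $t\ge T$, it follows that $TE(t)\le y(t-T)\le Te^{1-t/T}E(0)$. For $t\le T$ the claim is clear.
\end{proof}

\subsection{The conditional distributions}\label{sec:cond}

For a smooth positive density $\rho$ on $\T^d$, define the conditional entropy, the conditional Fisher information and the error on the mean force by
\begin{gather*}
\mH_2(\rho)=\mH(\rho|\rho_\infty)-\mH(\rho^1|\mu),\qquad\mI_2(\rho)=\int\Big|\na_{x_2}\ln\frac\rho{\rho_\infty}\Big|^2\rho,\\
r_\rho(x_1)=\int\na_{x_1}U(x_1,x_2)\,\rho(x_2|x_1)\,\dd x_2-\na A(x_1).
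\end{gather*}
Note that $\mG(\rho)=\mH_2(\rho)+\mG(\rho^1)$. We write $\|r_\rho\|$ for the norm in $L^2(\rho^1)$. The vector $\na A(x_1)$ is the mean of $\na_{x_1}U$ under $\rho^*(\cdot|x_1)$. As in~\cite{LRS}, the conditional log-Sobolev inequality and~\eqref{eq:T1} therefore give
\begin{equation}\label{eq:micro}
\mH_2(\rho)\le\frac1{2\delta}\mI_2(\rho),\qquad\|r_\rho\|^2\le\frac{L^2}{\delta^2}\mI_2(\rho).
\end{equation}

The next proof uses a twisted Fisher information with time-dependent coefficients, as in~\cite{Herau,Villani}, but only in the variables $(x_2,v_2)$. These derivatives commute with the bias.

\begin{lem}\label{lem:cond}
Let $t_0=(\gamma^2+L)^{-1/2}$. Then
\[
\int_{t_0}^\infty\big(\mH_2(\rho_t)+\|r_{\rho_t}\|^2\big)\dd t\le\frac{40\,\Xi}\gamma\,\mE(\nu_0).
\]
\end{lem}

\begin{proof}
Consider the operator
\[
\mathcal L=-v\cdot\na_x+\na(U+W_{\rho_t})\cdot\na_v+\gamma\big(\Delta_v-v\cdot\na_v+2\na_vf\cdot\na_v\big).
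\]
We differentiate the equation for $f$, which follows from~\eqref{eq:g} below. Since $W_{\rho_t}$ does not depend on $x_2$,
\[
(\partial_t-\mathcal L)\na_{v_2}f=-\na_{x_2}f-\gamma\na_{v_2}f,\qquad(\partial_t-\mathcal L)\na_{x_2}f=(\na_{x_2}\na U)\na_vf.
\]
The sum of $\mathcal L$ and of the generator of~\eqref{eq:kin} is $\varphi\mapsto2\gamma\nu_t^{-1}\dv_v(\nu_t\na_v\varphi)$. Hence $\frac{\dd}{\dd t}\int\varphi\,\nu_t=\int(\partial_t-\mathcal L)\varphi\,\nu_t$.

Fix $t_1\ge0$. For $s=t-t_1\in(0,t_0]$, set $w=\na_{v_2}f+\frac s2\na_{x_2}f$ and $J=\int|w|^2\nu_t$. Then
\[
(\partial_t-\mathcal L)w=-\frac ws+\Big(\frac1s-\gamma\Big)\na_{v_2}f+\frac s2(\na_{x_2}\na U)\na_vf .
\]
Since $\gamma s\le1$ and $Ls^2\le1$, the sum of the last two terms has norm at most $2|\na_vf|/s$. Using $(\partial_t-\mathcal L)|w|^2\le2w\cdot(\partial_t-\mathcal L)w$, we get
\[
J'\le-\frac2sJ+\frac4s\sqrt{J\,\mI_v}\le-\frac Js+\frac4s\mI_v,\qquad\text{that is,}\qquad(sJ)'\le4\mI_v .
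\]
At $s=t_0$ we have $\na_{x_2}f=2(w-\na_{v_2}f)/t_0$. Moreover $\na_{x_2}\ln(\rho_t/\rho_\infty)$ is the conditional mean of $\na_{x_2}f_t$ given $x$. So, for $t\ge t_0$,
\[
\mI_2(\rho_t)\le\int|\na_{x_2}f_t|^2\nu_t\le\frac8{t_0^2}\Big(\mI_v(t)+\frac4{t_0}\int_{t-t_0}^t\mI_v\Big).
\]
Integrate in $t$, and use~\eqref{eq:diss} and~\eqref{eq:micro}.
\end{proof}

\subsection{A transport corrector}

Let $n\in\{m,d\}$ and let $\varrho_t$ be the law of the first $n$ coordinates of $X_t$. Set $r_t=r_{\rho_t}$ if $n=m$, and $r_t=0$ if $n=d$. The following proposition adapts the computation of~\cite{Lu,LiLu1,LiLu2} to a comparison measure which moves with the solution.

\begin{prop}\label{prop:corr}
Let $\Phi=\mG$ or $\Phi=\mH(\cdot|\varrho_\infty)$, and let $\tau>0$ and $0\le t_1<t_2$. Let $b$ be a continuous function such that, for all $t\in[t_1,t_2]$ and every minimizer $\eta$ in the definition~\eqref{eq:MY} of $\Phi_\tau(\varrho_t)$,
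\[
\mB(\varrho_t,\eta)-\|r_t\|\,\mW_2(\varrho_t,\eta)\ge b(t).
\]
Then $\displaystyle\int_{t_1}^{t_2}b(t)\,\dd t\le\frac2\gamma(1+\gamma^2\tau)\,\mE(\nu_{t_1})$.
\end{prop}

\begin{proof}
\textbf{Step 1: Moment equations.} Let $u_t$ and $\Theta_t$ be the conditional mean and covariance of the first $n$ velocity coordinates $v'$, given the first $n$ position coordinates. Integrating the Fokker--Planck equation against $1$ and $v'$ gives $\partial_t\varrho+\dv(\varrho u)=0$ and
\begin{equation}\label{eq:mom}
\varrho\,(\partial_tu+u\cdot\na u)=-\dv(\varrho\Theta)-\varrho\,(\na U_\varrho+r)-\gamma\varrho u.
\end{equation}
By integration by parts in $v'$, the conditional mean of $\na_{v'}f$ is $u$, and its conditional covariance with $v'$ is $\Theta-I$. Projecting $\na_{v'}f$ orthogonally on the affine functions of $v'$, we obtain
\[
\mI_v\ge\int\big(|u|^2+\tr(\Theta+\Theta^{-1}-2I)\big)\varrho .
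\]
For a non-negative symmetric matrix $G$, expanding $|\Theta^{1/2}G^{1/2}-\Theta^{-1/2}|^2\ge0$ gives $\Theta:G+\tr\Theta^{-1}\ge2\tr G^{1/2}$. Therefore, for any integrable field of such matrices,
\begin{equation}\label{eq:CR}
\int\big(|u|^2+\Theta:(I-G)\big)\varrho\le\mI_v-2\int\tr(G^{1/2}-I)\,\varrho .
\end{equation}

\medskip\noindent\textbf{Step 2: Second derivative of the envelope.} Let $\psi(t)=\tau\Phi_\tau(\varrho_t)$. For each $t$ choose a minimizer $\eta$, and let $\xi,G$ be associated with $(\varrho_t,\eta)$. Let $s\mapsto Y_{t,s}(x)\in\R^n$ be the flow of $u$ with $Y_{t,t}(x)=x$. It is $C^2$ in $s$ and pushes $\varrho_t$ forward to $\varrho_s$. Thus
\[
\psi(s)\le\psi_t(s):=\tau\Phi(\eta)+\frac12\int|Y_{t,s}(x)-x+\xi(x)|^2\varrho_t(x)\,\dd x,
\]
with equality at $s=t$. The first two derivatives of $\psi_t$ are bounded uniformly over $s,t\in[t_1,t_2]$. So $\psi=\inf_t\psi_t$ is Lipschitz and semiconcave. At almost every $t$ it is twice differentiable, with
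\[
\psi'(t)=\psi_t'(t)=\int\xi\cdot u\,\varrho,\qquad\psi''(t)\le\psi_t''(t)=\int\big(|u|^2+\xi\cdot(\partial_tu+u\cdot\na u)\big)\varrho .
\]
Using successively~\eqref{eq:mom}, \eqref{eq:ibp} with $P=\varrho\Theta$, and~\eqref{eq:CR}, we get
\begin{equation}\label{eq:second}
\psi''+\gamma\psi'\le\mI_v-\mB(\varrho_t,\eta)+\|r_t\|\,\mW_2(\varrho_t,\eta)\le\mI_v-b.
\end{equation}
The singular part of $\psi''$ is non-positive, so $\psi''+\gamma\psi'\le\mI_v-b$ holds in the sense of distributions.

\medskip\noindent\textbf{Step 3: Boundary terms.} We have $\frac12\mW_2^2(\varrho_t,\eta)\le\psi(t)\le\tau\mG(\rho_t)$. By~\eqref{eq:T1} and Jensen's inequality, $\int|u|^2\varrho\le2\mH(\nu_t|\rho_t\otimes\mN)$. In view of~\eqref{eq:E}, this gives $|\psi'(t)|\le\sqrt\tau\,\mE(\nu_t)$. Integrating~\eqref{eq:second} and using~\eqref{eq:diss} from time $t_1$,
\[
\int_{t_1}^{t_2}b\le\Big(\frac1\gamma+2\sqrt\tau+\gamma\tau\Big)\mE(\nu_{t_1})\le\frac2\gamma(1+\gamma^2\tau)\,\mE(\nu_{t_1}).\qedhere
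\]
\end{proof}

\subsection{The underdamped case, with an $\epsilon$-independent rate and prefactor}\label{sec:uniform}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
In the first three steps we assume~\eqref{eq:S} and take $n=m$, so that $\varrho_t=\rho_t^1$. The time $t_0$ is that of Lemma~\ref{lem:cond}.

\medskip\noindent\textbf{Step 1: Small scales.} Take $\Phi=\mG$ and $\tau=\tau_0$. By Lemma~\ref{lem:cross}, Lemma~\ref{lem:semi} applies with $\lambda=1/(2\tau_0)$. Since $\|r_t\|\mW_2\le\tau_0\|r_t\|^2+\mW_2^2/(4\tau_0)$, every minimizer $\eta$ satisfies
\[
\mB(\varrho_t,\eta)-\|r_t\|\mW_2(\varrho_t,\eta)\ge\mG(\varrho_t)-\mG_{\tau_0}(\varrho_t)-\tau_0\|r_t\|^2\ge\frac{\mS(\varrho_t)}{24(1+\alpha)}-\tau_0\|r_t\|^2,
\]
where we used Proposition~\ref{prop:small}. Apply Proposition~\ref{prop:corr} on $[t_0,t_2]$ and let $t_2\to\infty$. With Lemma~\ref{lem:cond} and $\gamma^2\le\Xi$, we obtain
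\begin{equation}\label{eq:intS}
\int_{t_0}^\infty\mS(\varrho_t)\,\dd t\le\frac C\gamma(1+\alpha+\epsilon\,\Xi)\,\mE(\nu_0).
\end{equation}

\medskip\noindent\textbf{Step 2: Large scales.} Take $\Phi=\mH(\cdot|\mu)$ and $\tau=1/(1+3\ell)\le1$. By Proposition~\ref{prop:large} and $\|r_t\|\mW_2\le\frac12\|r_t\|^2+\frac{1+\alpha'}2\mW_2^2$, every minimizer $\eta$ satisfies
\begin{multline*}
\mB(\varrho_t,\eta)-\|r_t\|\mW_2(\varrho_t,\eta)\\
\ge(1+\alpha')\big(\Phi(\varrho_t)-\Phi_\tau(\varrho_t)\big)-\tfrac12\|r_t\|^2-C\alpha\big(\ell+\ln(2+\alpha)\big)\mS(\varrho_t).
\end{multline*}
By~\eqref{eq:PL} with $c=2D_1$, the first term on the right is at least $(1+\alpha)\mH(\varrho_t|\mu)/(2+\frac{1+3\ell}{D_1})$. Also $\mG(\varrho_t)\le(1+\alpha)\mH(\varrho_t|\mu)$. Proposition~\ref{prop:corr}, Lemma~\ref{lem:cond} and~\eqref{eq:intS} now give
\[
\int_{t_0}^\infty\mG(\varrho_t)\,\dd t\le\frac C\gamma\Big(1+\frac{1+\ell}{D_1}\Big)\Big[1+\Xi+\alpha\big(\ell+\ln(2+\alpha)\big)(1+\alpha+\epsilon\,\Xi)\Big]\mE(\nu_0).
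\]

\medskip\noindent\textbf{Step 3: Conclusion under~\eqref{eq:S}.} Recall that $\mE(\nu_t)=\mH(\nu_t|\rho_t\otimes\mN)+\mH_2(\rho_t)+\mG(\varrho_t)$. The integrals of these three terms over $[t_0,\infty)$ are bounded by~\eqref{eq:diss}, Lemma~\ref{lem:cond} and Step 2 respectively. The interval $[0,t_0]$ contributes at most $\mE(\nu_0)/\gamma$. Hence $\int_0^\infty\mE(\nu_t)\,\dd t\le T\mE(\nu_0)$, with $T$ as in~\eqref{eq:T}. The same holds from any initial time, and Lemma~\ref{lem:int} proves the second part of the theorem.

\medskip\noindent\textbf{Step 4: All values of $\epsilon$.} Fix $\alpha$. By Proposition~\ref{prop:eq}, there is $\epsilon_\alpha\in(0,1]$ such that~\eqref{eq:S} holds and $T$ is bounded for $\epsilon\le\epsilon_\alpha$. For $\epsilon\in[\epsilon_\alpha,1]$, take $n=d$, $\Phi=\mG$ and $\tau=(L+\alpha/\epsilon_\alpha)^{-1}$. The identity~\eqref{eq:hess} does not rely on~\eqref{eq:S}, and it gives $\na^2(U+W_\rho)\ge-\tau^{-1}I$. By Lemma~\ref{lem:semi}, $\mB(\rho_t,\eta)\ge\mG(\rho_t)-\mG_\tau(\rho_t)$ for every minimizer $\eta$.

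The gradient flow of $\mG$ is~\eqref{eq:over}. By~\cite[Theorem 3]{LLM}, $\mG$ decays along it with prefactor $1$ and rate $c_3\exp(-c_4\alpha-m\alpha/(8\epsilon))$, where $c_3,c_4>0$ do not depend on $\alpha,\epsilon$. So~\eqref{eq:PL} applies with a constant $c$ independent of $\epsilon\in[\epsilon_\alpha,1]$. By Proposition~\ref{prop:corr} and~\eqref{eq:diss},
\[
\int_0^\infty\mE(\nu_t)\,\dd t\le\frac1\gamma\Big[\frac12+2(1+\gamma^2\tau)\Big(2+\frac2{c\tau}\Big)\Big]\mE(\nu_0),
\]
and Lemma~\ref{lem:int} concludes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
By~\eqref{eq:N} with $j=1$, $N_{\alpha,\epsilon}\le1/10$. Hence $\ell\le3/10$, and $1/D_1\le C$ by the Holley--Stroock criterion. Since $\alpha\epsilon\le1$, \eqref{eq:S} holds, and~\eqref{eq:T} gives the result.
\end{proof}

\subsection{The underdamped case, with a rate independent of $\alpha$ and $\epsilon$}\label{sec:rate}

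\begin{proof}[Proof of Theorem~\ref{thm:rate}]
The lower bound on $\kappa$ follows from Proposition~\ref{prop:eq}. We take $n=d$, $\Phi=\mG$ and $\tau=(\gamma^2+D+R)^{-1}$, so that $\kappa=\gamma D\tau/20$. In Steps 1 and 2, $\rho$ is a smooth positive density and $\eta$ is a minimizer in the definition of $\mG_\tau(\rho)$.

\medskip\noindent\textbf{Step 1: Small free energy.} Pinsker's inequality and the explicit form of the kernel give
\[
\Big\|\frac{K\rho^1}{K\mu}-1\Big\|_\infty\le\frac{C\sqrt{\mG(\rho)}}{\epsilon^{m/2}\inf\mu},\qquad
\osc\phi_\rho+\epsilon\|\na^2\phi_\rho\|_\infty\le C\Big\|\ln\frac{K\rho^1}{K\mu}\Big\|_\infty .
\]
By Proposition~\ref{prop:eq}, we can thus choose $c_0$, depending only on $U$, such that $\mG(\rho)\le e_0$ implies $\alpha\|\na^2\phi_\rho\|_\infty\le D$ and $\alpha\osc\phi_\rho\le\ln2$. In that case $\na^2U_\rho\ge-\tau^{-1}I$, and $\Gamma(\rho)\propto\rho_\infty e^{-\alpha\phi_\rho}$ satisfies LSI$(D/2)$.

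By~\cite[Proposition 15]{LLM}, $\mG(\rho)\le\mH(\rho|\Gamma(\rho))$, and $\frac{\dd}{\dd s}\mG(\rho_s)=-\mI(\rho_s|\Gamma(\rho_s))$ along~\eqref{eq:over}. The set $\{\mG\le e_0\}$ is therefore invariant under this flow, and $\mG$ decays there at rate $D$. Lemma~\ref{lem:semi}, \eqref{eq:PL} and $D\tau\le1$ yield
\[
\mG(\rho)\le e_0\quad\Longrightarrow\quad\mB(\rho,\eta)\ge\mG(\rho)-\mG_\tau(\rho)\ge\frac{D\tau}4\mG(\rho).
\]

\medskip\noindent\textbf{Step 2: Arbitrary free energy.} For fixed $\alpha$ and $\epsilon$, the quantities $\|\na^2\phi_\rho\|_\infty$, $\mG-\mH(\cdot|\rho_\infty)$ and $\mW_2$ are bounded over all densities. By Lemma~\ref{lem:semi}, up to a bounded error, $\mB(\rho,\eta)$ is thus at least the gap at $\rho$ between $\mH(\cdot|\rho_\infty)$ and its envelope. Applying~\eqref{eq:PL} to $\mH(\cdot|\rho_\infty)$, we get $\mB(\rho,\eta)\ge\frac{D\tau}4(\mG(\rho)-B)$, for some $B>0$ independent of $\rho$.

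Proposition~\ref{prop:corr} and~\eqref{eq:diss} now show that, for $0\le s<t$,
\begin{equation}\label{eq:defect}
\int_s^t\mE(\nu_{t'})\,\dd t'\le\Big(\frac1{2\gamma}+\frac{16}{\gamma D\tau}\Big)\mE(\nu_s)+B(t-s)\le\frac{17}{20\kappa}\mE(\nu_s)+B(t-s).
\end{equation}
By Step 1, the term $B(t-s)$ can be dropped if $\mE(\nu_s)\le e_0$. With Lemma~\ref{lem:int}, this proves the last claim of the theorem.

\medskip\noindent\textbf{Step 3: Conclusion.} Let $t_1$ be the first time at which $\mE(\nu_t)\le7B$. It is finite by Theorem~\ref{thm:uniform}. For $s<t_1$, we have $B(t_1-s)\le\frac17\int_s^{t_1}\mE(\nu_t)\,\dd t$, so~\eqref{eq:defect} gives $\int_s^{t_1}\mE(\nu_t)\,\dd t\le\mE(\nu_s)/\kappa$. Lemma~\ref{lem:int}, applied to $\mE(\nu_t)\mathbf 1_{t\le t_1}$, shows that $\mE(\nu_t)\le e^{1-\kappa t}\mE(\nu_0)$ for $t\le t_1$.

By Theorem~\ref{thm:uniform}, there is $t_2$, independent of $\nu_0$, such that $\mE(\nu_{t_1+t_2})<e_0$. The free energy does not increase on $[t_1,t_1+t_2]$, and afterwards it decays at rate $\kappa$ with prefactor $e$. The result follows with $M=e^{2+\kappa t_2}$.
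\end{proof}

\subsection{The overdamped case}\label{sec:over}

\begin{proof}[Proof of Theorem~\ref{thm:over}]
We follow the decomposition of~\cite{BCCHL}, and use~\eqref{eq:cross} to handle the kernel. For $t>0$, the density $\rho=\rho_t$ is smooth and positive. Let $h=\rho^1/\mu$, and let $\|\cdot\|$ be the norm of $L^2(\rho^1)$. Conditioning the $x_1$-component on $x_1$, we get
\[
\mathcal D:=-\frac{\dd}{\dd t}\mG(\rho_t)=\int\Big|\na\ln\frac\rho{\rho_\infty}+\alpha\na\phi_\rho\Big|^2\rho\ge\mI_2(\rho)+\|\na\ln h+\alpha\na\phi_\rho+r_\rho\|^2 .
\]
By~\eqref{eq:micro} and the Cauchy--Schwarz inequality, $\|\na\ln h+\alpha\na\phi_\rho\|^2\le(1+L^2/\delta^2)\mathcal D$. Write $i=\mI(\rho^1|\mu)$ and $j=\alpha\mI(K\rho^1|K\mu)$. By~\eqref{eq:cross} and $\sqrt\alpha\,\epsilon\ell\le1/2$,
\[
\|\na\ln h+\alpha\na\phi_\rho\|^2\ge i+2j-2\sqrt{ij}\ge\frac{i+j}3\ge\frac{2D_1}3\mG(\rho^1).
\]
Adding $\mH_2(\rho)\le\mathcal D/(2\delta)$ gives $\mG(\rho)\le T'\mathcal D$. We apply Gronwall's lemma on $[s,t]$, use $\mG(\rho_s)\le\mG(\rho_0)$, and let $s\to0$.
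\end{proof}

\appendix

\section{Regular solutions}\label{sec:app}

Here $\alpha$ and $\epsilon$ are fixed. The periodic Gaussian kernel is smooth and positive, so $(x,\rho)\mapsto\na W_\rho(x)$ is Lipschitz in $x$ and, for $\mW_1$, in $\rho$ (see~\cite[Section 5.2]{LLM}). Equation~\eqref{eq:kin} thus has a unique solution for each initial law with finite second moment, which is the case when $\mE(\nu_0)<\infty$. The maps $\nu_0\mapsto\nu_t$ form a semigroup and are continuous for $\mW_1$.

We call $\nu_0$ \emph{regular} if $\nu_0/\nu_\infty$ is smooth, bounded below by a positive constant, and bounded together with all its derivatives.

\paragraph{Propagation of regularity.} By differentiating in time the expectation which defines $K\rho_t^1$, we see that $t\mapsto W_{\rho_t}$ is $C^1$ with values in $C^k(\T^m)$, for every $k$. Regarding this potential as given, the Fokker--Planck equation for $\nu_t$ is linear. In terms of $g=e^f$, it reads
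\begin{equation}\label{eq:g}
\partial_tg=-v\cdot\na_xg+\na(U+W_{\rho_t})\cdot\na_vg+\gamma(\Delta_vg-v\cdot\na_vg)+(\partial_tW_{\rho_t})\,g .
\end{equation}
This equation is solved by the Feynman--Kac formula. The underlying diffusion has additive noise, and all the derivatives of its drift are bounded. Hence the derivatives of its flow with respect to the starting point are bounded by deterministic constants on finite time intervals. If $\nu_0$ is regular, the formula therefore gives a classical solution $g$ which is bounded below, and bounded with all its derivatives in $(x,v)$, locally uniformly in time. By uniqueness for the linear Fokker--Planck equation, $\nu_t=g_te^{-U-W_{\rho_t}-|v|^2/2}$, so $\nu_t$ is regular. By~\eqref{eq:g}, $\partial_tg$ and its derivatives in $(x,v)$ are continuous and grow at most linearly in $v$. In particular the fields $\varrho$, $u$ and $\Theta$ of Proposition~\ref{prop:corr} are smooth in space and $C^1$ in time, with $\varrho>0$ and $\Theta>0$.

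\paragraph{Approximation.} Let $\mE(\nu_0)<\infty$. Truncate $\nu_0/\nu_\infty$ between $1/j$ and $j$, convolve it with a sufficiently narrow Gaussian on $\T^d\times\R^d$, and normalize. By dominated convergence, this gives regular laws $\nu_0^j$ with $\nu_0^j\to\nu_0$ in $L^1$ and $\mE(\nu_0^j)\to\mE(\nu_0)$. The entropy bounds the second moments, so the convergence also holds for $\mW_1$. Thus $\nu_t^j\to\nu_t$ weakly, and $\mE(\nu_t)\le\liminf_j\mE(\nu_t^j)$ by lower semicontinuity of the relative entropy. The estimates of Theorems~\ref{thm:uniform} and~\ref{thm:rate} therefore pass from $\nu_0^j$ to $\nu_0$.

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e. \emph{Gradient flows in metric spaces and in the space of probability measures}. Birkh\"auser, 2005.

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux. \emph{Analysis and geometry of Markov diffusion operators}. Springer, 2014.

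\bibitem{welltempered} A. Barducci, G. Bussi and M. Parrinello. Well-tempered metadynamics: a smoothly converging and tunable free-energy method. \emph{Phys. Rev. Lett.}, 100:020603, 2008.

\bibitem{BCCHL} N. Blassel, L. Carillo, A. Coatantiec, J.-B. Himbert and T. Leli\`evre. Entropy dissipation and exponential convergence for adaptive biasing dynamics. arXiv:2612.26619, 2026.

\bibitem{CLW} Y. Cao, J. Lu and L. Wang. On explicit $L^2$-convergence rate estimate for underdamped Langevin dynamics. \emph{Arch. Ration. Mech. Anal.}, 247, 2023.

\bibitem{CLRW} F. Chen, Y. Lin, Z. Ren and S. Wang. Uniform-in-time propagation of chaos for kinetic mean field Langevin dynamics. \emph{Electron. J. Probab.}, 29:1--43, 2024.

\bibitem{CE} D. Cordero-Erausquin. Sur le transport de mesures p\'eriodiques. \emph{C. R. Acad. Sci. Paris S\'er. I}, 329:199--202, 1999.

\bibitem{CMS} D. Cordero-Erausquin, R. J. McCann and M. Schmuckenschl\"ager. A Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb. \emph{Invent. Math.}, 146:219--257, 2001.

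\bibitem{Herau} F. H\'erau. Short and long time behavior of the Fokker--Planck equation in a confining potential and applications. \emph{J. Funct. Anal.}, 244:95--118, 2007.

\bibitem{IK} J. H. Irving and J. G. Kirkwood. The statistical mechanical theory of transport processes. IV. The equations of hydrodynamics. \emph{J. Chem. Phys.}, 18:817--829, 1950.

\bibitem{Komornik} V. Komornik. \emph{Exact controllability and stabilization: the multiplier method}. Masson and Wiley, 1994.

\bibitem{LLM} T. Leli\`evre, X. Lin and P. Monmarch\'e. Convergence rates for an Adaptive Biasing Potential scheme from a Wasserstein optimization perspective. arXiv:2501.17979.

\bibitem{LRS} T. Leli\`evre, M. Rousset and G. Stoltz. Long-time convergence of an Adaptive Biasing Force method. \emph{Nonlinearity}, 21, 2008.

\bibitem{LiLu1} B. Li and J. Lu. Space-time log-Sobolev inequality and hypocoercive hypercontractivity for underdamped Langevin dynamics. arXiv:2605.25083, 2026.

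\bibitem{LiLu2} B. Li and J. Lu. Space-time HWI inequalities and the Wasserstein current for kinetic equations. arXiv:2611.04831, 2026.

\bibitem{Lu} J. Lu. A sharp hypocoercive entropy decay estimate for underdamped Langevin dynamics. arXiv:2605.01933, 2026.

\bibitem{M} P. Monmarch\'e. Nesterov acceleration for the Wasserstein minimization of displacement-convex free energies. arXiv:2605.13186, 2026.

\bibitem{Villani} C. Villani. Hypocoercivity. \emph{Mem. Amer. Math. Soc.}, 202(950), 2009.

\end{thebibliography}

\end{document}
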